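# Nonlinear Stability for Hyperbolic Systems with Non-Symmetric Relaxation: A Nonresonance Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional quasilinear balance laws with a dissipative convex entropy and non-symmetric relaxation, whose linearization satisfies the inhomogeneous Kalman rank condition. We prove that small data in $H^N$, with no integrability assumption, give global smooth solutions that remain small, provided the weakly damped characteristic speeds lie outside the convex hull of the low-frequency speeds. The linear decay may be arbitrarily slow and may lose any number of derivatives, and the weakly damped fields may be genuinely nonlinear. If the low frequencies are diffusive, the two sets of speeds need only be disjoint.

Conversely, whenever a weakly damped speed equals an equilibrium speed, there is a quadratic flux for which generic small data blow up or become unbounded in $H^N$. For strictly hyperbolic systems that are diffusive or have a single low-frequency speed, this gives a necessary and sufficient condition for stability under all entropy-dissipative nonlinearities. Applications include the Sugimoto model and Timoshenko beams with nonlinear shear.

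## 1. Introduction

This paper concerns systems of balance laws
$$\partial_tU+\partial_xF(U)+G(U)=0,\qquad U(0,\cdot)=U_0,\tag{1.1}$$
where $x\in\mathbb R$ and $U(t,x)\in\mathbb R^n$ is close to $0$. The maps $F,G$ are smooth and $G(0)=0$. With $A(U)=F'(U)$, $A=A(0)$ and $B=G'(0)$, the linearization is
$$\partial_tU+A\partial_xU+BU=0.\tag{1.2}$$
If (1.1) has a dissipative convex entropy, then in suitable coordinates $A$ is symmetric and $B^s=(B+B^\top)/2$ is nonnegative. We allow the skew part $B^a=B-B^s$ to be nonzero. Our aim is to decide, from the pair $(A,B)$, whether small smooth solutions stay small and smooth for all time.

### 1.1. The symmetric case

For $B^a=0$, the classical answer is the Shizuta–Kawashima condition [21]: no eigenvector of $A$ lies in $\ker B^s$. It is equivalent to a Kalman rank condition [2]. Under it, Hanouzet and Natalini [6] and Yong [29] proved global existence for small Sobolev data, whatever the nonlinearity. The reason is that high frequencies are damped at a uniform rate, which dominates the steepening of small waves.

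Sroczinski [22] recently removed the entropy and symmetry assumptions in dimension at least three, but still requires uniform damping. When the Shizuta–Kawashima condition fails, the results of [16, 19] require degeneracy of the undamped fields.

### 1.2. The non-symmetric case – State of the art

When $B^a\neq0$, an eigenvector of $A$ may lie in $\ker B^s$ and yet all solutions of (1.2) may decay. The eigenvalues $\zeta$ of $L(\xi)=i\xi A+B$ then satisfy only
$$\operatorname{Re}\zeta\ge c|\xi|^{2\beta}\quad(|\xi|\le1),\qquad \operatorname{Re}\zeta\ge c|\xi|^{-2\alpha}\quad(|\xi|\ge1).\tag{1.3}$$
This loss of regularity was analyzed for the Timoshenko system in [8] and for general systems in [25, 26]. Crin-Barat, Liverani, Shou and Zuazua [4] derived it from an inhomogeneous Kalman rank condition and gave an algorithm for constructing Lyapunov functionals.

The nonlinear theory has proceeded one model at a time. See [9, 28] for the Timoshenko system, [17] for its version with memory, and [27] for Euler–Maxwell. In these works the equations that carry the weakly damped waves have a linear flux. In Sugimoto's model of nonlinear acoustics [11, 23], by contrast, the weakly damped field is genuinely nonlinear.

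It is suggested in [4, Remark 2.6 and Example 2.7] that the Kalman condition should give global existence through a standard bootstrap, based for Sugimoto's model on time integrability of the Lipschitz norm. However, the rate that (1.3) gives for $\|\partial_xU\|_{L^\infty}$ is $t^{-1/\beta}$ for integrable data and $t^{-3/(4\beta)}$ for Sobolev data. Neither is integrable when $\beta\ge1$.

### 1.3. Our contributions

We show that stability is governed by the speeds of the waves. A weakly damped wave of very high frequency feels almost no damping, and it is amplified whenever long waves compress its characteristics. If the long waves cross these characteristics, the compression averages out. If they travel along them, it accumulates.

Theorem 2.4 turns the first observation into global stability for arbitrary $\alpha$ and $\beta$. Theorem 2.5 turns the second into instability for every linear part in which a weakly damped speed is an equilibrium speed. In particular, the Kalman condition alone does not imply nonlinear stability in $H^N$.

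The stability proof uses no decay rate for $U$. It has three steps.

1. The entropy flux shows that $U$ is square integrable in time along every curve whose speed is close to a weakly damped speed.
2. The value function of a control problem over these curves gives a weight that absorbs all energy errors that are quadratic in $U$.
3. The errors that are linear in $U$ are removed by a finite sequence of normal forms. The entropy inequality at neighboring equilibria shows that the resonant ones vanish or are harmless.

Several tools are borrowed. The weight is a variant of Alinhac's ghost weight [1]. The normal forms are in the spirit of [7, 20], and the decoupling of characteristic families is due to Taylor [24]. The interaction functional of Section 3.3 descends from [5, 18], and its use for non-localized data from [10]. The instability proof uses Lax's geometric optics [14].

### 1.4. Outline of the paper

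Section 2 states the results. Section 3 estimates $U$ along the weakly damped directions. Sections 4 and 5 construct the high-frequency functional, and Section 6 completes the stability proof. Section 7 treats the resonant case, Section 8 gives applications, and Section 9 lists open questions. Two algebraic lemmas are proved in Appendix A.

## 2. The Nonresonance Condition

Let $P_\lambda$ be the orthogonal projector onto $\ker(A-\lambda)$.

**Assumption 2.1.** The following hold near $U=0$.

**(H1)** There are smooth functions $\eta,\psi$ with $\psi'=\eta'F'$ and $\eta'G\ge0$, normalized by $\eta(0)=\psi(0)=0$, $\eta'(0)=0$ and $\eta''(0)=I$.

**(H2)** $G$ takes its values in $\operatorname{Ran}B$.

**(H3)** For every $\xi\ne0$, the matrices $B^s(i\xi A+B^a)^k$, $0\le k<n$, have no common nonzero null vector.

**(H4)** Each eigenvalue $\lambda$ of $A$ is of one of the following types:

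- (a) $\ker(A-\lambda)\cap\ker B^s=\{0\}$;
- (b) $\lambda$ extends to an eigenvalue of $A(U)$ of constant multiplicity, and the spectrum of $P_\lambda BP_\lambda$ on $\ker(A-\lambda)$ lies in $\{\operatorname{Re}z>0\}$;
- (c) $\lambda$ is simple and its eigenvector lies in $\ker B^s$.

Condition (H1) is the entropy inequality. It implies $A=A^\top$ and $B^s\ge0$. Condition (H2) says that (1.1) contains $\dim\ker B$ conservation laws, as in [3, 6, 29].

Condition (H3) is the inhomogeneous Kalman rank condition of [4]. By the Hautus test, it means that for $\xi\neq0$ no eigenvector of $L(\xi)$ lies in $\ker B^s$. Equivalently, the spectrum of $L(\xi)$ lies in $\{\operatorname{Re}z>0\}$ for $\xi\ne0$. Condition (H4) is automatic if $A$ has simple eigenvalues.

For $\omega\in\mathbb R$, let $\Pi_\omega$ be the orthogonal projector onto $\ker(B-i\omega)$. These projectors are mutually orthogonal by Lemma A.1. Define the real matrices
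$$\Pi=\sum_\omega\Pi_\omega,\qquad \bar A=\sum_\omega\Pi_\omega A\Pi_\omega,$$
and let $E=\operatorname{Ran}\Pi$.

**Definition 2.2.** The *weakly damped speeds* are the eigenvalues of $A$ of type (c). The *low-frequency speeds* are the eigenvalues of $\bar A$ on $E$. Among these, the *equilibrium speeds* are the eigenvalues of $\Pi_0A\Pi_0$ on $\ker B$. The pair $(A,B)$ is *nonresonant* if no weakly damped speed is a low-frequency speed.

**Definition 2.3.** The pair $(A,B)$ is *diffusive* if $E=\ker B$, the equilibrium speeds are simple, and (1.3) holds with $\beta=1$.

Our main result is the following.

**Theorem 2.4 (Stability).** *Let Assumption 2.1 hold, together with one of the following conditions:*

*(i) no weakly damped speed lies in the convex hull of the low-frequency speeds;*

*(ii) the pair $(A,B)$ is diffusive and nonresonant.*

*There is $N_0$, depending only on $(A,B)$, with the following property. For each integer $N\ge N_0$ there are $\varepsilon_0,C>0$ such that, if $\|U_0\|_{H^N}\le\varepsilon_0$, then (1.1) has a unique global solution $U\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1})$, and*
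$$\sup_{t\ge0}\|U(t)\|_{H^N}\le C\|U_0\|_{H^N}.\tag{2.1}$$
*If $(A,B)$ is diffusive, then also $\|U(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.*

**Theorem 2.5 (Instability).** *Let $A=A^\top$ and $B^s\ge0$, and suppose that some weakly damped speed is an equilibrium speed. There is a quadratic polynomial $F$ with $F'(0)=A$ such that (1.1), with $G(U)=BU$, satisfies (H1) and (H2) and has the following properties for every integer $N\ge3$.*

1. *For all $\varepsilon,R>0$, there is a solution, smooth on some interval $[0,T]$, with $U_0\in C_c^\infty$, $\|U_0\|_{H^N}\le\varepsilon$ and $\|U(T)\|_{H^N}>R$.*
2. *The data whose solution is global and bounded in $H^N$ form a meagre subset of $H^N$.*

The next statement follows at once from the two theorems.

**Corollary 2.6.** *Let $A$ be symmetric with simple eigenvalues, let $B^s\ge0$, and assume (H3). Suppose that $(A,B)$ is diffusive, or that $\ker B\neq\{0\}$ and there is only one low-frequency speed. The following are equivalent:*

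- *every system (1.1) with linear part $(A,B)$ that satisfies (H1) and (H2) obeys (2.1) for small data, for all large $N$;*
- *the pair $(A,B)$ is nonresonant.*

**Remark 2.7.** Under the Shizuta–Kawashima condition there are no weakly damped speeds, and (i) is empty. Thus, apart from the value of $N_0$, Theorem 2.4 contains the classical one-dimensional result.

**Example 2.8 (The Sugimoto model).** In the normalization of [4], the model reads
$$\partial_tu+\partial_x\Big(au+\frac b2u^2\Big)+\Omega\varphi=0,\qquad \partial_t\varphi-\Omega u+d\varphi+\omega p=0,\qquad \partial_tp-\omega\varphi=0,$$
with $a\ne0$ and $d,\omega,\Omega>0$. Conditions (H1) and (H2) hold with $\eta=|U|^2/2$.

An eigenvector of $L(\xi)$ with $\varphi=0$ and eigenvalue $\zeta$ satisfies $\Omega u=\omega p$ and $(\zeta-ia\xi)u=\zeta p=0$. This forces $\zeta=\xi=0$. Hence (H3) holds, and $E=\ker B$ is spanned by $e=(\omega,0,\Omega)$.

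The speed $0$ is of type (b), and $a$ is weakly damped. The only low-frequency speed is
$$c=\frac{a\omega^2}{\omega^2+\Omega^2}\ne a.$$
The corresponding eigenvector of $L(\xi)$ is $e+i\xi e_1+O(\xi^2)$ with $Be_1=(c-A)e$. The $\varphi$-component of $e_1$ is $(c-a)\omega/\Omega\neq0$, so the pair is diffusive. Therefore small $H^N$ data give global smooth solutions, which tend to zero in $W^{1,\infty}$.

**Example 2.9 (The decay exponents do not decide stability).** For $\lambda\notin\{-1,1,2\}$, consider
$$u_t+v_x=0,\qquad v_t+u_x+v=0,\qquad y_t+2y_x+y-w=0,\qquad w_t+\lambda w_x+y=0.$$
This pair is diffusive and satisfies (H3), with $\alpha=\beta=1$ for every such $\lambda$. Its weakly damped speed is $\lambda$ and its equilibrium speed is $0$. By Corollary 2.6, all its entropy-dissipative nonlinear versions satisfying (H2) are stable if and only if $\lambda\ne0$.

We shall use the standard local theory [12, 15]. For an integer $s\ge2$, the problem is locally well posed in $H^s$, with continuous dependence on the data and finite speed of propagation. A solution continues, with all its Sobolev regularity, as long as $\partial_xU$ is bounded and $U$ stays in a compact set where $\eta''>0$.

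## 3. Low-frequency Analysis

In Sections 3–6 we assume the hypotheses of Theorem 2.4, and $U\in C([0,T];H^\infty)$ is a solution with
$$\sup_{[0,T]}\|U\|_{H^N}\le\varepsilon.$$
The integer $N$ is large, depending only on $(A,B)$, and $\varepsilon$ is small. Constants may depend on $N,F,G,\eta$, but never on $T$ or $\varepsilon$. The integer $\alpha$ is given by Lemma A.1.

We write $D=-i\partial_x$ and $\Lambda=1+\partial_x$, so that $\|\Lambda^sv\|_{L^2}=\|v\|_{H^s}$. The nonlinear part of the equation is
$$Q:=\partial_tU+L(D)U=-\partial_x(F(U)-AU)-(G(U)-BU).$$
With $\mathcal D=\eta'G\geq0$, the identity $\partial_t\eta+\partial_x\psi+\mathcal D=0$ gives
$$\sup_{[0,T]}\|U\|_{L^2}^2+\int_0^T\!\!\int\mathcal D(U)\lesssim\|U_0\|_{L^2}^2.\tag{3.1}$$

Fix a weakly damped speed $\lambda$. Let $2\delta$ be its distance to the low-frequency speeds, with $\delta=1$ if there are none. Let $\mathcal C$ be the set of Lipschitz curves $\gamma:\mathbb R\to\mathbb R$ with $|\gamma'-\lambda|\le\delta$, and set
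$$\|f\|_X=\sup_{\gamma\in\mathcal C}\Big(\int_0^T|f(t,\gamma(t))|^2\,dt\Big)^{1/2}.$$
The set $\mathcal C$ is invariant under space-time translations. By Minkowski's inequality, convolution with a kernel in $L^1(\mathbb R_x)$ or in $L^1(\mathbb R^+_t\times\mathbb R_x)$ is therefore bounded on $X$.

**Proposition 3.1.** *For every $k$, if $N$ is large enough in terms of $k$ and $\alpha$, then $\sum_{j\le k}\|\partial_x^jU\|_X\lesssim\varepsilon$.*

### 3.1. Reduction to long waves

For small $\xi$, let $\Pi(\xi)$ be the Riesz projector of $L(\xi)$ that continues $\Pi$. Take an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For small $r>0$, put
$$\Theta(\xi)=\chi(\xi/r)\Pi(\xi),\qquad U^\ell=\Theta(D)U,\qquad U^h=U-U^\ell.$$

**Lemma 3.2.** *Let $M=6\alpha+1$, $k\ge M+1$ and $N\ge k+M+2$. If $\varepsilon$ is small in terms of $r$, then*
$$\sum_{j\le k}\|\partial_x^jU\|_X\le C_r\varepsilon+C\|U\|_X,\tag{3.2}$$
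$$\|U-\Pi U^\ell\|_X+\|\partial_xU^\ell\|_X\le Z:=C_r\varepsilon+Cr\|U\|_X,\tag{3.3}$$
*where $C$ does not depend on $r$.*

*Proof.* The multiplier $m(t,\xi)=e^{-tL(\xi)}(I-\Theta(\xi))$ satisfies
$$|m|+|\partial_\xi m|\le C_r(1+t)e^{-c_rt\langle\xi\rangle^{-2\alpha}}\le C_r(1+t)^{-2}\langle\xi\rangle^{6\alpha}.$$
For $|\xi|\le r$, this follows from a Cauchy integral around the spectrum of $B|_{E^\perp}$. For $|\xi|\ge r$, it follows from Lemma A.1 and the formula $\partial_\xi e^{-tL}=-\int_0^te^{-(t-s)L}iAe^{-sL}ds$.

Since $\|f\|_{L^1}\lesssim\|\hat f\|_{H^1}$, the kernel $\Gamma(t)$ of $m(t,D)\Lambda^{-M}$ satisfies $\|\Gamma(t)\|_{L^1}\le C_r(1+t)^{-2}$. Duhamel's formula reads
$$U^h(t)=\Gamma(t)*\Lambda^MU_0+\int_0^t\Gamma(t-s)*\Lambda^MQ(s)\,ds.$$
For $j\le k+M$, each term of $\partial_x^jQ$ contains at least two factors $\partial_x^iU$, of total order at most $k+M+1\le2k$. One of them has order at most $k$, and the others are $O(\varepsilon)$. If $Y$ denotes the left side of (3.2), we obtain
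$$\sum_{j\le k}\|\partial_x^jU^h\|_X\le C_r\varepsilon(1+Y).$$
By scaling, the kernel of $\Theta(D)$ has $L^1$ norm $O(1)$. The kernels of $(I-\Pi)\Theta(D)$ and of $\partial_x^j\Theta(D)$, $j\geq1$, have $L^1$ norm $O(r)$. Both estimates follow. ∎

It remains to prove that $\|U\|_X\lesssim\varepsilon$. We assume $\varepsilon\le r$.

### 3.2. Case (i): the entropy flux

Integrating the entropy identity over $\{x<\gamma(t)\}$ and using (3.1), we get
$$\Big|\int_0^T(\psi-\gamma'\eta)(U(t,\gamma(t)))\,dt\Big|\lesssim\varepsilon^2.$$
Moreover, $2(\psi-\gamma'\eta)=U\cdot(A-\gamma')U+O(|U|^3)$. For $y=\Pi U^\ell$, evaluated along $\gamma$, estimate (3.3) therefore gives
$$\Big|\int_0^Ty\cdot(A-\gamma')y\,dt\Big|\lesssim\varepsilon^2+Z\|U\|_X.\tag{3.4}$$

We now replace $A$ by $\bar A$. The matrix
$$S=\sum_{\omega\ne\omega'}\frac{\Pi_\omega A\Pi_{\omega'}}{i(\omega'-\omega)}$$
is real and symmetric, and $B^\top S+SB=\Pi A\Pi-\bar A$. Along $\gamma$ we have
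$$\frac{dy}{dt}+By=\Pi\Theta(D)Q-\Pi(A-\gamma')\partial_xU^\ell.$$
The right side is $O(Z)$ in $L^2(0,T)$, because $|Q|\lesssim\varepsilon|U|$. Integrating $\frac d{dt}(y\cdot Sy)$ shows that $\int_0^T y\cdot(A-\bar A)y\,dt$ is also bounded by the right side of (3.4).

By (i), there is a fixed sign such that $\pm y\cdot(\bar A-\gamma')y\ge\delta|y|^2$. Taking the supremum over $\gamma$, we find
$$\|U\|_X^2\lesssim\varepsilon^2+Z^2+Z\|U\|_X.$$
Fixing $r$ small yields $\|U\|_X\lesssim\varepsilon$.

### 3.3. Case (ii): transversal interactions

Now $\Pi=\Pi_0$. Let $\mathcal M$ parametrize the equilibria as in Lemma A.2, and set $u=\Pi U$ and $z=U-\mathcal M(u)\in E^\perp$. We write $\|\cdot\|_p$ for the norm of $L^p([0,T]\times\mathbb R)$. Let $c_i$ be the equilibrium speeds, with orthonormal eigenvectors $e_i$.

**Lemma 3.3.** *If $(A,B)$ is diffusive, then $\|\partial_xU\|_2+\|z\|_2\lesssim\varepsilon$.*

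*Proof.* We first show that, for $\tau,\xi\in\mathbb R$, $v\in\mathbb C^n$ and $f=(i\tau+L(\xi))v$,
$$|\xi||v|+|(I-\Pi)v|\lesssim\langle\xi\rangle^{2\alpha+1}|f|+|B^sv|.\tag{3.5}$$
For $\xi$ away from $0$, integrate the bound of Lemma A.1 in time.

For small $\xi$, perturbation theory [13, Chapter II] gives eigenvalues $\zeta_i=ic_i\xi+O(\xi^2)$ with unit eigenvectors $v_i=e_i+O(\xi)$. Since $\langle B^sv_i,v_i\rangle=\operatorname{Re}\zeta_i\sim\xi^2$, we have $|B^sv_i|\sim|\xi|$. Write $v=v_*+\sum a_iv_i$ with $\Pi(\xi)v_*=0$. Then
$$|v_*|+\sum_i|i\tau+\zeta_i||a_i|\lesssim|f|.$$
The $c_i$ are distinct, so $|\xi||a_i|\lesssim|f|$ for all indices but at most one. For the exceptional index, $|\xi||a_i|\lesssim|B^s(a_iv_i)|\lesssim|B^sv|+|f|$. As $|(I-\Pi)v_i|\lesssim|\xi|$, this proves (3.5).

The map $U\mapsto\tilde U=u+z$ is tangent to the identity at $0$. Also $B\tilde U=Bz$, and $G$ vanishes when $z=0$. Hence
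$$(\partial_t+L(D))\tilde U=\tilde Q:=m_1(U)\partial_x\tilde U+m_2(U)z,$$
where $m_1,m_2$ are smooth and vanish at $0$. For $j=2\alpha+1$, interpolation gives
$$\|U\|_{W^{j,\infty}}^2+\|(\partial_x\tilde U,z)\|_{H^j}^2\lesssim\varepsilon\|(\partial_x\tilde U,z)\|_{L^2}.$$
Thus $\|\tilde Q\|_{H^j}\lesssim\varepsilon\|(\partial_x\tilde U,z)\|_{L^2}$.

The nonnegative function $\mathcal D$ vanishes at $\mathcal M(u)$, and so does its gradient. Hence $\mathcal D(U)=z\cdot B^sz+O(|U||z|^2)$. By (3.1),
$$\|B^s\tilde U\|_2^2=\|B^sz\|_2^2\lesssim\varepsilon^2+\varepsilon\|z\|_2^2.$$
Extend $\tilde U$ by $e^t\tilde U(0)$ for $t<0$ and by $e^{T-t}\tilde U(T)$ for $t>T$. This adds $O(\varepsilon)$ to all the norms involved. Plancherel's theorem in $(t,x)$ and (3.5) give
$$\|(\partial_x\tilde U,z)\|_2\lesssim\varepsilon+\sqrt\varepsilon\,\|(\partial_x\tilde U,z)\|_2,$$
and the lemma follows. ∎

By (H2), the components $u_i=e_i\cdot u$ satisfy
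$$\partial_tu_i+\partial_x\big(c_iu_i+f_i(u)+g_i\big)=0,$$
where $f_i$ is a quadratic form and $|g|\lesssim|z|+|u|^3$. Lemma 3.3 and the inequality $\|u\|_{L^6}^6\lesssim\|u\|_{L^2}^4\|\partial_xu\|_{L^2}^2$ give $\|g\|_2\lesssim\varepsilon$.

Write $f_i=\kappa_iu_i^2+u_il_i+k_i$, where $l_i$ is linear and $k_i$ is quadratic in $(u_j)_{j\ne i}$. Multiplying the equation by $2u_i$ gives $\partial_tu_i^2+\partial_x\Phi_i=R_i$, where
$$\Phi_i=\big(c_i+\tfrac43\kappa_iu_i+2l_i\big)u_i^2+2u_ig_i,\qquad R_i=2(g_i+u_il_i)\partial_xu_i-2u_i\partial_xk_i.$$
With $\mathcal I=\sum_{i\ne j}\|u_iu_j\|_2$, we have $\|R_i\|_1\lesssim\varepsilon(\varepsilon+\mathcal I)$. For $i\neq j$,
$$\frac d{dt}\iint_{x<x'}u_i^2(x)u_j^2(x')\,dx\,dx'=\int(u_i^2\Phi_j-u_j^2\Phi_i)\,dx+O\big(\varepsilon^2\|(R_i,R_j)\|_{L^1}\big).$$
The integrand on the right equals $(c_j-c_i+O(\varepsilon))u_i^2u_j^2+O(\varepsilon|u_iu_j||g|)$. Integration in time gives $\mathcal I^2\lesssim\varepsilon^4+\varepsilon^2\mathcal I$. Hence $\mathcal I\lesssim\varepsilon^2$ and $\|R_i\|_1\lesssim\varepsilon^2$.

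Now integrate the equation for $u_i^2$ over $\{x<\gamma(t)\}$. The factor $c_i-\gamma'$ has a fixed sign and modulus at least $\delta$, so $\|u\|_X\lesssim\varepsilon+\|g\|_X$. By (3.3), $\|g\|_X+\|U-u\|_X\lesssim Z$. Fixing $r$ small gives $\|U\|_X\lesssim\varepsilon$. This completes the proof of Proposition 3.1. ∎

## 4. Decoupling the Characteristic Families

Set $K=3\alpha$. A *coefficient* is a smooth function of $(U,\partial_xU,\dots,\partial_x^jU)$, where $j$ is bounded in terms of $(A,B)$ only. Its value *at a constant state* $\bar U$ is its value at $(\bar U,0,\dots,0)$. The $x$-derivative of a coefficient is a coefficient that vanishes at constant states. Its $t$-derivative, computed from (1.1), is a coefficient that vanishes at equilibria.

A *remainder* is an operator bounded from $H^s$ to $H^{s+K+1}$ for $-K\le s\le0$, uniformly in $t$. The identities
$$\Lambda f=f\Lambda+f_x,\qquad \Lambda^{-1}f=f\Lambda^{-1}-\Lambda^{-1}f_x\Lambda^{-1}\tag{4.1}$$
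show, by iteration, that a product of finite sums $\sum f_k\Lambda^{-k}$ is again such a sum, modulo a remainder. At constant states this product reduces to the product of the symbols.

**Lemma 4.1.** *For each eigenvalue $\lambda$ of $A$, there is a function $V_\lambda$ with values in $\ker(A-\lambda)$ such that*
$$\partial_tV_\lambda+A_\lambda(U)\partial_xV_\lambda+\sum_{k=0}^Kb_k\Lambda^{-k}V_\lambda=R_\lambda,\qquad \|R_\lambda\|_{H^K}+\|V_\lambda\|_{H^{-1}}\lesssim\|U\|_{H^{N-1}},\tag{4.2}$$
$$\sum_\lambda\|V_\lambda\|_{L^2}\lesssim\|U\|_{H^N}\lesssim\sum_\lambda\|V_\lambda\|_{L^2}+\|U\|_{H^{N-1}}.\tag{4.3}$$
*Here the $b_k$ are coefficients, $b_0(0)=P_\lambda BP_\lambda$, and $A_\lambda(U)$ is the block of $A(U)$ associated with the eigenvalues near $\lambda$.*

*If $\lambda$ is simple, write $A_\lambda(U)=\lambda(U)$. Then, uniformly for equilibria $\bar U$ near $0$,*
$$i\xi\lambda(\bar U)+\sum_{k=0}^Kb_k(\bar U)(1+i\xi)^{-k}=\zeta(\xi;\bar U)+O(|\xi|^{-K-1})\quad\text{as }|\xi|\to\infty,\tag{4.4}$$
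*where $\zeta(\xi;\bar U)$ is the eigenvalue of $i\xi A(\bar U)+G'(\bar U)$ asymptotic to $i\xi\lambda(\bar U)$.*

*Proof.* Apply $\Lambda^N$ to (1.1), with $N>2K+1$. Each resulting term has at most one factor of order at least $N-K$. When it has one, its other factors have order at most $K+1$. Writing $\partial_x=\Lambda-1$, we find that $V=\Lambda^NU$ solves
$$\partial_tV+\mathcal AV=R,\qquad \mathcal A=A(U)\partial_x+G'(U)+\sum_{k=0}^Ka_k\Lambda^{-k}.$$
The coefficients $a_k$ vanish at constant states. The term $R$ is a smooth function of $U,\dots,\partial_x^{N-K-1}U$ that vanishes at $0$, so $\|R\|_{H^K}\lesssim\|U\|_{H^{N-1}}$.

Choose a smooth matrix $t_0(U)$, with $t_0(0)=I$, such that $\tilde A=t_0A(U)t_0^{-1}$ commutes with all the $P_\lambda$. We look for
$$\mathcal T=\sum_{k=0}^{K+1}t_k\Lambda^{-k},\qquad\tilde{\mathcal A}=\tilde A\partial_x+\sum_{k=0}^Kb_k\Lambda^{-k},$$
with block diagonal $b_k$, such that $\partial_t\mathcal T+\tilde{\mathcal A}\mathcal T-\mathcal T\mathcal A$ is a remainder.

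The coefficient of $\Lambda$ in this operator vanishes by the choice of $t_0$. If we write $t_{k+1}=y_kt_0$, the coefficient of $\Lambda^{-k}$ is $([\tilde A,y_k]+b_k)t_0$ plus terms determined at earlier steps. The blocks of $\tilde A$ have disjoint spectra. We can therefore cancel the off-diagonal part with $y_k$ and the diagonal part with $b_k$. At $U=0$, the first of these equations is $[A,y_0]+b_0=B$.

The functions $V_\lambda=P_\lambda\mathcal TV$ then satisfy (4.2) and (4.3). Finally, evaluate the coefficient identities at an equilibrium $\bar U$. They give
$$\tilde{\mathcal A}(\xi)\mathcal T(\xi)=\mathcal T(\xi)\big(i\xi A(\bar U)+G'(\bar U)\big)+O(|\xi|^{-K-1}).$$
Apply this to a unit eigenvector $v$ for $\zeta(\xi;\bar U)$, and project by $P_\lambda$. Since $|P_\lambda\mathcal T(\xi)v|$ stays away from zero, (4.4) follows. ∎

## 5. High-frequency Analysis

Fix a weakly damped speed $\lambda$. Then (4.2) is a scalar equation with real coefficients, and $b_0(0)=0$. Put
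$$\pi(\xi;\bar U)=\sum_{k=0}^Kb_k(\bar U)(1+i\xi)^{-k}.$$
We have $\zeta(\xi;0)=i\xi\,g(1/(i\xi))$, where $g(s)$ is the simple, real analytic eigenvalue of $A+sB$ near $\lambda$. Thus $\operatorname{Re}\zeta(\xi;0)$ has an expansion in even powers of $1/\xi$, with no constant term. By Lemma A.1, Lemma A.2 and (4.4), there are $d>0$ and an integer $1\le a\le\alpha$ such that, for large $|\xi|$ and all equilibria $\bar U$ near $0$,
$$\operatorname{Re}\pi(\xi;0)=d\,\xi^{-2a}(1+o(1)),\qquad\operatorname{Re}\pi(\xi;\bar U)\ge-C\xi^{-2a}.\tag{5.1}$$
For $\mu$ large, the symbol $p(\xi)=\pi(\xi;0)+\mu\langle\xi\rangle^{-2K-2}$ satisfies $\operatorname{Re}p\ge c\langle\xi\rangle^{-2a}$ on all of $\mathbb R$. Define
$$\mathcal P=\lambda(U)\partial_x+p(D)+\sum_{k=0}^K(b_k-b_k(0))\Lambda^{-k}.$$
This is a transport operator plus a bounded operator, so the linear equation $\partial_tv+\mathcal Pv=0$ is well posed in Sobolev spaces.

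**Proposition 5.1.** *For $s\in\{0,a,2a,3a\}$, there is a quadratic functional $\mathcal L_s(t,v)\sim\|v\|_{H^s}^2$ such that every smooth solution of $\partial_tv+\mathcal Pv=0$ satisfies*
$$\frac d{dt}\mathcal L_s+c\|v\|_{H^{s-a}}^2\le0.$$

### 5.1. The weight

Let $\rho=\sum_{j\le k_0}|\partial_x^jU|^2$, where $k_0$ is specified below. Let $\vartheta(x)=\langle x\rangle^{-2}$.

**Lemma 5.2.** *There are functions $q,\sigma$, smooth in $x$, with $q$ Lipschitz in $t$, such that for almost every $t$*
$$\partial_tq+\lambda\partial_xq=-\sigma,\qquad0\le q,\sigma\lesssim\varepsilon^2,\qquad|\partial_x^jq|\le C_j\sigma\quad(j\ge1),$$
$$\vartheta*\rho\le\sigma,\qquad\sigma(t,x+y)\le2\langle y\rangle^2\sigma(t,x).$$

*Proof.* Consider the value function
$$q_0(t,x)=\sup\Big\{\int_t^T\rho(s,\gamma(s))\,ds:\ \gamma\in\mathcal C,\ \gamma(t)=x\Big\}.$$
Proposition 3.1 with $k=k_0+1$ gives $q_0\lesssim\varepsilon^2$. Translating the curves shows that $q_0$ is Lipschitz in $x$, with constant $O(\varepsilon^2)$. For $0<h\le T-t$,
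$$q_0(t,x)=\sup_{\gamma(t)=x}\Big\{\int_t^{t+h}\rho(s,\gamma(s))\,ds+q_0(t+h,\gamma(t+h))\Big\}.$$
Hence $q_0$ is also Lipschitz in $t$. Letting $h\to0$ at a point of differentiability, we obtain
$$\partial_tq_0+\lambda\partial_xq_0+\delta|\partial_xq_0|+\rho=0.$$
Set $q=\vartheta*q_0$ and $\sigma=\vartheta*(\rho+\delta|\partial_xq_0|)$. The stated properties follow from $|\vartheta^{(j)}|\le C_j\vartheta$ and $\vartheta(x+y)\le2\langle y\rangle^2\vartheta(x)$. ∎

A *multiplier* will be a row vector $\ell(\xi)$ of rational functions of $i\xi$, with real coefficients and no poles for real $\xi$. For a suitable integer $i$, the operator $\ell(D)$ is $\Lambda^i$ followed by convolution with a bounded, exponentially decaying kernel.

Only finitely many multipliers and derivatives occur below. Their degrees and orders are bounded in terms of $(A,B)$, and they do not depend on the weight. We fix $k_0$ so large that all of them satisfy
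$$|\partial_x^j\ell(D)U|\lesssim(\vartheta*\rho)^{1/2}\le\sqrt\sigma,\qquad|\ell(D)Q|\lesssim\vartheta*\rho\le\sigma.\tag{5.2}$$
In particular, every coefficient that vanishes at $0$ equals $\ell(D)U+O(\sigma)$ for a polynomial multiplier $\ell$.

### 5.2. Building blocks

Fix $s$. For $m\ge0$, set
$$w_m=\Lambda^{s-m}v,\qquad\mathsf Q_m(f)=\int fw_m^2\,dx,\qquad\mathsf S=\mathsf Q_0(\sigma),\qquad\mathsf D=\|w_a\|_{L^2}^2=\|v\|_{H^{s-a}}^2.$$
A quantity is called *negligible* if it is $O(\mathsf S+\sqrt{\mathsf{SD}}+\varepsilon\mathsf D)$.

**Lemma 5.3.** *Let $f$ be bounded together with its $x$-derivatives.*

*(1) There are real polynomials $P_{k,l}$, of degree at most $k$ and zero unless $k/2\le l\le k$, such that*
$$2\int fw_mw_{m+k}=\sum_l\mathsf Q_{m+l}\big(P_{k,l}(\partial_x)f\big),\qquad\sum_lP_{k,l}(0)\langle\xi\rangle^{-2l}=2\operatorname{Re}(1+i\xi)^{-k}.$$

*(2) We have $\mathsf Q_m(\sigma)\lesssim\mathsf S$. If $m\ge1$ and $\theta>0$, then $\mathsf Q_m(\sigma)\le\theta\mathsf S+C_\theta\varepsilon^2\mathsf D$.*

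*(3) If $2m\ge a$ and $|\partial_x^jf|\lesssim\sqrt\sigma$ for $j\le m$, then $|\mathsf Q_m(f)|\lesssim\sqrt{\mathsf{SD}}$.*

*Proof.* (1) Since $\partial_xw_j=w_{j-1}-w_j$, integration by parts gives, for $i<j$,
$$\int fw_iw_j=\int(2f-f_x)w_{i+1}w_j-\int fw_{i+1}w_{j-1}.$$
For $j=i+1$ this reads $2\int fw_iw_{i+1}=\mathsf Q_{i+1}(2f-f_x)$. The first identity follows by induction on $k$. The second follows by taking $f=1$.

(2) By the last inequality of Lemma 5.2, convolution with $h$ has norm $O(\|\langle x\rangle h\|_{L^1})$ on $L^2(\sigma\,dx)$. For $m\ge1$ we have $w_m=h_m*w_0$, where $h_m=x^{m-1}e^{-x}\mathbf 1_{x>0}/(m-1)!$. This gives the first bound. For the second, choose $h\in C_c^\infty$ with $\|\langle x\rangle(h_m-h)\|_{L^1}$ small, and write
$$w_m=(h_m-h)*w_0+(\Lambda^ah)*w_a.$$

(3) We have $\mathsf Q_m(f)=\int w_{2m}(1-\partial_x)^m(fw_m)$. The second factor is bounded by $C\sqrt\sigma\sum_{j\le m}|w_j|$, and $\|w_{2m}\|_{L^2}\le\|w_a\|_{L^2}$. Now use (2). ∎

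Put $P_l=\sum_kb_k(0)P_{k,l}$. Then $P_0=0$, and $\sum_lP_l(0)\langle\xi\rangle^{-2l}=2\operatorname{Re}\pi(\xi;0)$. By (5.1),
$$P_l(0)=0\qquad\text{for }l<a.\tag{5.3}$$
Multiplication by $f$ has norm $O(\|f\|_{W^{a,\infty}})$ on $H^{-a}$. Treating the term in $\mu$ as an error, we get
$$2\int fw_m\,p(D)w_m=\sum_{l\ge1}\mathsf Q_{m+l}\big(P_l(\partial_x)f\big)+O\big(\|f\|_{W^{a,\infty}}\mathsf D\big).\tag{5.4}$$

Next, apply $\Lambda^{s-m}$ to the equation for $v$ and use (4.1). This gives
$$\partial_tw_m+\lambda(U)\partial_xw_m+p(D)w_m+\sum_{k=0}^Kb_{m,k}w_{m+k}=\mathcal Rw_m.$$
The coefficients $b_{m,k}$ equal $b_k-b_k(0)$ at constant states. The remainder $\mathcal R$ has norm $O(\varepsilon)$, since the constant-coefficient part of $\mathcal P$ commutes with $\Lambda$. As $K+1\ge2a$, it maps $H^{-a}$ to $H^a$. Therefore
$$\begin{aligned}\frac d{dt}\mathsf Q_m(f)={}&\mathsf Q_m\big(\partial_tf+\partial_x(\lambda(U)f)\big)-2\int fw_m\,p(D)w_m\\&-\sum_{k,l}\mathsf Q_{m+l}\big(P_{k,l}(\partial_x)(fb_{m,k})\big)+O\big(\varepsilon\|f\|_{W^{a,\infty}}\mathsf D\big).\end{aligned}\tag{5.5}$$

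### 5.3. Initialization

Let $\phi=1+q/\varepsilon$. Then $|\phi-1|\lesssim\varepsilon$, and $|\partial_x^j\phi|\lesssim\sigma/\varepsilon\lesssim\varepsilon$ for $j\ge1$. We use (5.5) with $m=0$ and $f=\phi$.

- The term $\partial_t\phi+\lambda\partial_x\phi$ contributes $-\mathsf S/\varepsilon$.
- A derivative of $\phi$ multiplied by a coefficient that vanishes at $0$ is $O(\sigma)$. Such terms are negligible.
- We have $-2\int w_0\,p(D)w_0\le-c\mathsf D$.
- By (5.3), (5.4) and Lemma 5.3(2), we have $2\varepsilon^{-1}|\int qw_0\,p(D)w_0|\le\mathsf S/(2\varepsilon)+C\varepsilon\mathsf D$. Indeed, $P_l(\partial_x)q$ is $O(\sigma)$ for $1\le l<a$ and $O(\varepsilon^2)$ for $l\ge a$.

What remains is $\sum_l\mathsf Q_l(\phi d_l)$, where
$$d_l=\mathbf 1_{l=0}\,\partial_x\lambda(U)-\sum_kP_{k,l}(\partial_x)b_{0,k}.$$
These coefficients vanish at $0$, so $d_l=\ell_l(D)U+O(\sigma)$. By Lemma 5.3(3), the terms with $2l\ge a$ are negligible. Hence
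$$\frac d{dt}\mathsf Q_0(\phi)\le-c\mathsf D-\frac{\mathsf S}{2\varepsilon}+\sum_{2l<a}\mathsf Q_l\big(\phi\,\ell_l(D)U\big)+\text{negligible terms}.\tag{5.6}$$

Call a multiplier $\ell$ *admissible* if $\ell(0)$ vanishes on $\ker B$. The next lemma is where dissipativity at neighboring equilibria enters.

**Lemma 5.4.** *For $2l<a$, the multiplier $\ell_l$ is admissible.*

*Proof.* For an equilibrium $\bar U$ and large $\xi$, Lemma 5.3(1) and (5.1) give
$$\sum_ld_l(\bar U)\langle\xi\rangle^{-2l}=2\operatorname{Re}\big(\pi(\xi;0)-\pi(\xi;\bar U)\big)\le C\xi^{-2a}.$$
Let $e\in\ker B$, and take $\bar U=\mathcal M(\pm\xi^{-a}e)$. Then $d_l(\bar U)=\pm\xi^{-a}\ell_l(0)e+O(\xi^{-2a})$. Using both signs, we get
$$\Big|\sum_l\ell_l(0)e\,\langle\xi\rangle^{-2l}\Big|\lesssim\xi^{-a}.$$
Letting $\xi\to\infty$ proves the claim. ∎

### 5.4. Iteration

**Lemma 5.5.** *If $\ell$ is admissible, then $h(\xi)=\ell(\xi)(L(\xi)-i\lambda\xi)^{-1}$ is a multiplier. For $2m<a$,*
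$$\frac d{dt}\mathsf Q_m\big(\phi\,h(D)U\big)=-\mathsf Q_m\big(\phi\,\ell(D)U\big)+\sum_{m<l<a/2}\mathsf Q_l\big(\phi\,\tilde\ell_l(D)U\big)+\text{negligible terms},$$
*where the multipliers $\tilde\ell_l$ are admissible.*

*Proof.* By (H3), $h$ has no pole at any real $\xi\ne0$. Since $\lambda$ is not an equilibrium speed, block inversion on $\ker B\oplus(\ker B)^\perp$ gives, as $\xi\to0$,
$$(L(\xi)-i\lambda\xi)^{-1}=(i\xi)^{-1}\Pi_0(\Pi_0A\Pi_0-\lambda)^{-1}\Pi_0+O(1).$$
Admissibility of $\ell$ removes this pole. By (5.2),
$$(\partial_t+\lambda\partial_x)h(D)U=-\ell(D)U+h(D)Q=-\ell(D)U+O(\sigma).$$

Apply (5.4) and (5.5) with $f=\phi\,h(D)U$, which is $O(\varepsilon)$ in $W^{a,\infty}$. A term in which $\phi$ is differentiated has a coefficient of size $O(\varepsilon\cdot\sigma/\varepsilon)$. A term containing $b_{m,k}$ or $\lambda(U)-\lambda$ has a coefficient of size $O(\sqrt\sigma\cdot\sqrt\sigma)$. All these terms are negligible.

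We are left with $-\mathsf Q_m(\phi\,\ell(D)U)$ and
$$-\sum_{j\ge1}\mathsf Q_{m+j}\big(\phi\,P_j(\partial_x)h(D)U\big).$$
The terms with $2(m+j)\ge a$ are negligible by Lemma 5.3(3). In the others $j<a$, so $P_j(i\xi)h(\xi)$ vanishes at $\xi=0$ by (5.3). It is therefore admissible. ∎

*Proof of Proposition 5.1.* Start from (5.6). For $m=0,1,\dots$ with $2m<a$, use Lemma 5.5 to cancel the term of index $m$. Each step only adds admissible multipliers at larger indices. After at most $a$ steps we obtain
$$\mathcal L_s=\mathsf Q_0(\phi)+\sum_{2m<a}\mathsf Q_m\big(\phi\,h_m(D)U\big)=(1+O(\varepsilon))\|v\|_{H^s}^2,$$
and this functional satisfies
$$\frac d{dt}\mathcal L_s\le-c\mathsf D-\frac{\mathsf S}{2\varepsilon}+C\big(\mathsf S+\sqrt{\mathsf{SD}}+\varepsilon\mathsf D\big).$$
For small $\varepsilon$, the right side is at most $-c\mathsf D/2$. ∎

## 6. Proof of Theorem 2.4

We claim that, for every eigenvalue $\lambda$ of $A$,
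$$\sup_{[0,T]}\|V_\lambda\|_{L^2}\lesssim\|U_0\|_{H^N}+\sup_{[0,T]}\|U\|_{H^{N-1}}.\tag{6.1}$$

**Types (a) and (b).** There is a smooth positive definite matrix $S(U)$ such that $S(U)A_\lambda(U)$ is symmetric and $S(0)b_0(0)$ has positive definite symmetric part. For type (a), take the $\lambda$-block of $t_0^{-\top}\eta''t_0^{-1}$. For type (b), the matrix $A_\lambda(U)$ is scalar, and we take a constant Lyapunov matrix for $b_0(0)$. Then (4.2) gives
$$\frac d{dt}\int S(U)V_\lambda\cdot V_\lambda+c\|V_\lambda\|_{L^2}^2\lesssim\|U\|_{H^{N-1}}^2,$$
which implies (6.1).

**Type (c).** Let $\Sigma(t,t')$ be the solution operator of $\partial_t+\mathcal P$. By Proposition 5.1, it is uniformly bounded on $L^2$ for $t\ge t'$. The same proposition shows that, for small $\theta>0$,
$$\sum_{j=0}^3\theta^j(t-t')^j\mathcal L_{(3-j)a}$$
is nonincreasing in $t$ along solutions. Hence
$$\|\Sigma(t,t')\|_{H^{3a}\to L^2}\lesssim(1+t-t')^{-3/2}.$$
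By (4.2),
$$(\partial_t+\mathcal P)V_\lambda=R_\lambda+\mu\langle D\rangle^{-2K-2}V_\lambda.$$
Since $3a\le K$, the right side is $O(\|U\|_{H^{N-1}})$ in $H^{3a}$. Duhamel's formula gives (6.1).

**Conclusion.** Combine (4.3), (6.1), (3.1) and the inequality $\|U\|_{H^{N-1}}\le\theta\|U\|_{H^N}+C_\theta\|U\|_{L^2}$. We obtain
$$\sup_{[0,T]}\|U\|_{H^N}\le C\|U_0\|_{H^N},$$
with $C$ independent of $T$ and of the small number $\varepsilon$. The required size of $N$ is determined by $\alpha$ and $k_0$, and hence by $(A,B)$.

For $U_0\in H^\infty$ with $\|U_0\|_{H^N}$ small, a continuity argument now gives global existence and (2.1). General data are handled by mollification, weak compactness and uniqueness.

In the diffusive case, Lemma 3.3 shows that $\|\partial_xU(t)\|_{L^2}^2$ is integrable on $[0,\infty)$. Its time derivative is bounded, so it tends to zero. Interpolation with (2.1) gives $\|U(t)\|_{W^{1,\infty}}\to0$. ∎

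## 7. The Resonant Case

We now prove Theorem 2.5. After a Galilean change of frame, the common speed is $0$. There are then unit vectors $r,e$ and a vector $e_1$ such that
$$\ker A=\mathbb Rr,\qquad B^sr=0,\qquad Be=0,\qquad Be_1=-Ae.$$
The last equation is solvable because $\Pi_0Ae=0$. Define
$$F(U)=AU+\nabla\Psi(U),\qquad\Psi(U)=\tfrac12(e\cdot U)|U|^2-\tfrac13(e\cdot U)^3.$$
Since $F$ is a gradient, (H1) holds with $\eta=|U|^2/2$. Condition (H2) is clear. We have $A(U)=A+H(U)$, where $H=\Psi''$ is linear in $U$ and $H(e)=I$.

### 7.1. A compressive long wave

Choose $u_0\in C_c^\infty$ with $u_0(y)=-y$ on $[-1,1]$ and $u_0'\ge-1$ everywhere. The solution of $\partial_\tau u+u\partial_yu=0$ with datum $u_0$ is smooth for $\tau<1$. It satisfies $\partial_yu=-1/(1-\tau)$ for $|y|\le1-\tau$.

Fix $\varepsilon>0$ and $\tau_*<1$. For small $\kappa>0$, set
$$U=\varepsilon\kappa^{1/2}W(\tau,y),\qquad y=\kappa x,\qquad\tau=\varepsilon\kappa^{3/2}t,\qquad W(0)=u_0e.$$
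Then $\|U(0)\|_{H^N}\le C\varepsilon$, with $C$ independent of $\kappa$ and $\tau_*$. The rescaled equation is
$$\partial_\tau W+H(W)\partial_yW+\varepsilon^{-1}\kappa^{-1/2}A\partial_yW+\varepsilon^{-1}\kappa^{-3/2}BW=0.$$
The function $ue+\kappa(\partial_yu)e_1$ solves it up to an error $O(\kappa^{1/2})$ in every $H^s$.

The large terms have constant coefficients, with $A$ symmetric and $B^s\ge0$. They therefore contribute with a favorable sign, or not at all, to the $H^s$ energy estimate for the difference. Consequently, for small $\kappa$, the solution exists on $[0,\tau_*]$, and $W=ue+O(\kappa^{1/2})$ in every $H^s$.

Let $T=\tau_*\varepsilon^{-1}\kappa^{-3/2}$. On $[0,T]$ we have
$$A(U)=A+\varepsilon\kappa^{1/2}uI+O(\kappa),\qquad A(U)_x=\varepsilon\kappa^{3/2}(\partial_yu)I+O(\kappa^2).$$
Let $\lambda(U)$ be the simple eigenvalue of $A(U)$ near $0$, with unit eigenvector $r(U)=r+O(\kappa)$. Then
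$$\lambda(U)_x=\varepsilon\kappa^{3/2}\partial_yu+O(\kappa^2),\qquad r(U)\cdot B^sr(U)=O(\kappa^2).\tag{7.1}$$
Its characteristics satisfy $dy/d\tau=u+O(\kappa^{1/2})$. For small $\kappa$, those starting in $|y|\le1/2$ stay in $|y|\le1-\tau$.

Take $b(0)\in C_c^\infty$, supported in $|x|\le1$, with $\|b(0)\|_{L^2}=\varepsilon$. Solve
$$\partial_tb+\lambda(U)\partial_xb+\big((N+1)\lambda(U)_x+r(U)\cdot B^sr(U)\big)b=0.\tag{7.2}$$
Since $\kappa^2T\to0$, the $L^2$ identity for (7.2) and (7.1) give
$$\|b(T)\|_{L^2}=\varepsilon(1-\tau_*)^{-N-1/2}(1+o(1))\qquad\text{as }\kappa\to0.\tag{7.3}$$

### 7.2. A short wave carried by the long wave

Fix $\kappa$ and let $\nu\to\infty$. Let $U^\nu$ be the solution with datum
$$U(0)+\operatorname{Re}\big((i\nu)^{-N}e^{i\nu x}\big)\,b(0)\,r(U(0)).$$
For large $\nu$, this datum has norm at most $C\varepsilon$ in $H^N$. It converges to $U(0)$ in $H^{N-1}$. By the local theory, $U^\nu$ exists on $[0,T]$ and is bounded in $H^N$, uniformly in $\nu$. The $L^2$ estimate for differences and interpolation give
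$$\|U^\nu-U\|_{H^j}=O(\nu^{j-N}),\qquad0\le j\le N.\tag{7.4}$$

Set $\mathcal N_U=\partial_t+A(U)\partial_x+(N+1)A(U)_x+B$. As $F$ is quadratic, $\mathcal N_U\partial_x^NU$ is a sum of products of two derivatives of $U$ of order at most $N-1$. By (7.4),
$$\mathcal N_{U^\nu}(\partial_x^NU^\nu-\partial_x^NU)\to0\qquad\text{in }L^\infty(0,T;L^2).$$

Let $\theta$ solve $\partial_t\theta+\lambda(U)\partial_x\theta=0$ with $\theta(0,x)=x$, so that $\partial_x\theta>0$. Equation (7.2) says exactly that $r(U)\cdot\mathcal N_U(b\,r(U))=0$. We can therefore find a smooth, compactly supported $b_1$ with
$$i\,\partial_x\theta\,(A(U)-\lambda(U))b_1=-\mathcal N_U(b\,r(U)).$$
The function $Y^\nu=\operatorname{Re}\big(e^{i\nu\theta}(b\,r(U)+\nu^{-1}b_1)\big)$ satisfies $\mathcal N_UY^\nu=O(1/\nu)$ in $L^2$. By (7.4) and $N\ge3$, we also have $\mathcal N_{U^\nu}Y^\nu\to0$.

The $L^2$ estimate for $\mathcal N_{U^\nu}$ now shows that $\partial_x^NU^\nu-\partial_x^NU-Y^\nu\to0$ in $L^\infty(0,T;L^2)$. Hence
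$$\liminf_{\nu\to\infty}\|U^\nu(T)\|_{H^N}\ge2^{-1/2}\|b(T)\|_{L^2}-\|\partial_x^NU(T)\|_{L^2}.$$
The last term is $O(\kappa^N)$. By (7.3), assertion 1 follows by taking $\tau_*$ close to $1$, then $\kappa$ small, then $\nu$ large.

### 7.3. Generic data

Let $\mathcal S_R\subset H^N$ be the set of data whose solution is global and bounded by $R$ in $H^N$. It is closed, by weak compactness and uniqueness.

Suppose that it has an interior point, which we may take in $C_c^\infty$. Add to this point a distant translate of a sufficiently small datum from assertion 1. By finite speed of propagation, the two solutions have disjoint supports on $[0,T]$. Their sum is thus a solution, and its norm at time $T$ exceeds $R$. This is a contradiction.

Every $\mathcal S_R$ is therefore nowhere dense, which proves assertion 2. ∎

## 8. Applications

### 8.1. The Timoshenko system with a general stored energy

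Let $W(v,z)=\frac12v^2+\frac12a^2z^2+O(|(v,z)|^3)$ be smooth, with $a>0$ and $a\ne1$. For $b>0$, consider
$$v_t-u_x+y=0,\qquad u_t-(W_v)_x=0,\qquad z_t-y_x=0,\qquad y_t-(W_z)_x-W_v+by=0.$$
The entropy $W+(u^2+y^2)/2$ has dissipation $by^2$. After rescaling $z$, conditions (H1) and (H2) hold. For $\xi\ne0$, no eigenvector of $L(\xi)$ has $y=0$, which gives (H3).

The speeds $\pm a$ are of type (a), and $\pm1$ are weakly damped. The space $E$ is spanned by the $u$ and $z$ directions, and $\bar A=0$. Theorem 2.4(i) gives global stability for every such $W$.

The results of [9, 28] need less regularity, but they assume that the shear stress $W_v$ is linear. Here the weakly damped shear waves may be genuinely nonlinear.

### 8.2. The Timoshenko system with memory

Let $\mathfrak s$ be a smooth shear law with $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. Let $c_1c_2\ne0$, $c_1^2+c_2^2\ne1$ and $\mu>0$. Consider the following nonlinear version of the system in [4, 17]:
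$$\begin{gathered}\partial_tu_1-\partial_xu_3+u_2=0,\qquad\partial_tu_2-c_1\partial_xu_4+c_2\partial_xu_5-\mathfrak s(u_1)=0,\qquad\partial_tu_3-\partial_x\mathfrak s(u_1)=0,\\ \partial_tu_4-c_1\partial_xu_2=0,\qquad\partial_tu_5+c_2\partial_xu_2+\mu u_5=0.\end{gathered}$$
The entropy $\int_0^{u_1}\mathfrak s+\frac12\sum_{i\ge2}u_i^2$ has dissipation $\mu u_5^2$, and (H2) holds. For $\xi\ne0$, an eigenvector with $u_5=0$ must have $u_2=0$. The other equations then force it to vanish, so (H3) holds.

The speeds $0$ and $\pm(c_1^2+c_2^2)^{1/2}$ are of type (a), and $\pm1$ are weakly damped. Here $B$ has the eigenvalues $\pm i$ on the $(u_1,u_2)$-plane, and its kernel is the $(u_3,u_4)$-plane. The compression of $A$ to each of these planes vanishes, so $\bar A=0$. This pair is not diffusive, but Theorem 2.4(i) applies and gives global stability.

## 9. Conclusions and Future Work

For non-symmetric relaxation, the Kalman condition controls the linear problem, while nonlinear stability also depends on the speeds of the weakly damped waves. The following questions are not settled here.

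1. For pairs that are not diffusive, we do not treat a weakly damped speed that lies in the convex hull of the low-frequency speeds without being an equilibrium speed. Multiple speeds outside (H4) are not covered either.
2. Theorem 2.5 gives blow-up or unbounded growth in $H^N$. It does not say which of the two occurs.
3. We have not optimized $N_0$, and we prove convergence to equilibrium only in the diffusive case.

## Appendix A. Linear Algebra Results

**Lemma A.1.** *Let $A=A^\top$ and $B^s\ge0$. The spaces $\ker(B-i\omega)$, $\omega\in\mathbb R$, are mutually orthogonal, lie in $\ker B^s$, and reduce $B$. In particular, $\operatorname{Ran}B=(\ker B)^\perp$, and the spectrum of $B|_{E^\perp}$ lies in $\{\operatorname{Re}z>0\}$.*

*If (H3) holds, there is an integer $\alpha\ge1$ such that, for every $r>0$,*
$$|e^{-tL(\xi)}|\le2e^{-c_rt\langle\xi\rangle^{-2\alpha}}\qquad(t\ge0,\ |\xi|\ge r).$$

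*Proof.* If $Bv=i\omega v$, then $\langle B^sv,v\rangle=0$. Hence $B^sv=0$ and $B^\top v=-i\omega v$. This proves the first part.

The estimate is essentially that of [4, Section 3], and we include a short proof. For $\xi\ne0$, the matrix $S(\xi)=\int_0^\infty e^{-tL^*}e^{-tL}dt$ is the unique solution of $L^*S+SL=I$. It is therefore rational in $\xi$, with no real pole other than possibly $0$. So for some $\alpha$ we have $|S(\xi)|\le C_r\langle\xi\rangle^{2\alpha}$ when $|\xi|\ge r$.

Since $e^{-tL}$ is a contraction semigroup, $t|e^{-tL}|^2\le|S|$. Thus $|e^{-tL}|\le1/2$ at $t=4|S|$, and iteration concludes the proof. ∎

**Lemma A.2.** *Assume (H1) and (H2). The equilibria near $0$ are the points $\mathcal M(u)$, for small $u\in\ker B$, where $\mathcal M$ is smooth and $\mathcal M(u)-u\in(\ker B)^\perp$ is $O(|u|^2)$. At each such equilibrium $\bar U$, the spectrum of $i\xi A(\bar U)+G'(\bar U)$ lies in $\{\operatorname{Re}z\ge0\}$ for all $\xi\in\mathbb R$.*

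*Proof.* The first assertion is the implicit function theorem, since $B$ is invertible on $\operatorname{Ran}B=(\ker B)^\perp$.

The function $\eta'G$ has a minimum at $\bar U$, so $\eta'(\bar U)G'(\bar U)=0$. By (H2), we have $\operatorname{Ran}G'(\bar U)=\operatorname{Ran}B$ for $\bar U$ near $0$. Hence $\eta'(\bar U)G(U)=0$ for all $U$, and
$$(\eta'(U)-\eta'(\bar U))G(U)\ge0.$$
Expanding at $\bar U$ shows that $\eta''(\bar U)G'(\bar U)$ has nonnegative symmetric part. Since $\eta''(\bar U)>0$ and $\eta''(\bar U)A(\bar U)$ is symmetric, the spectral claim follows. ∎
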